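# Minimal commutator-errors in large-eddy simulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sharp lower bounds are derived for the commutator-errors that non-uniform filters introduce in large-eddy simulation. They hold for all linear filters, of any shape or order, and require no slow variation of the filter-width. In any homogeneous flow the r.m.s. commutator-error is at least the gradient of the r.m.s. subgrid velocity. For power-law spectra we determine exactly the smallest commutator-error that is compatible with a given subgrid energy and given resolved velocity gradients, and we construct the filters that attain it. For the Kolmogorov spectrum the best kernel is proportional to $(r^2+\Delta^2)^{-11/6}$, and it lowers the r.m.s. error of the Gaussian filter by only 27%. Finally, under Kolmogorov scaling the convective commutator-error is shown to be at least of order $|\Delta'|(\Lambda/\Delta)^{1/3}$ times the divergence of the turbulent stresses, where $\Lambda$ is the integral scale.

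---

Large-eddy simulation (LES) of flows of practical interest requires fine resolution in some parts of the domain and can afford only coarse resolution elsewhere. The filter-width $\Delta$ then depends on position. An eddy carried from a fine to a coarse region passes from the resolved to the subgrid scales without any nonlinear interaction. In the filtered equations this exchange appears as commutator-errors. Since these terms are rarely modeled, much effort has gone into filters that should make them small. We determine how small they can be made.

We consider a general steady filter in $d$ dimensions,

$$
\overline u(x)=L(u)(x)=\int H(x,r)\,u(x+r)\,dr,\qquad \int H(x,r)\,dr=1, \tag{1}
$$

with transfer function $G(x,k)=\int H(x,r)e^{ik\cdot r}dr$. No positivity, symmetry or moment conditions are imposed. A filter has *fixed shape* if $G(x,k)=\mathcal G(\Delta(x)k)$. Applied to the incompressible flow equations, (1) gives $\partial_j\overline u_j=-[L,\partial_j](u_j)$ and

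$$
\partial_t\overline u_i+\partial_j(\overline u_i\overline u_j)+\partial_i\overline p-\frac1{Re}\partial_{jj}\overline u_i
=-\partial_j\tau_{ij}-[L,\partial_j](u_iu_j)-[L,\partial_i](p)+\frac1{Re}[L,\partial_{jj}](u_i). \tag{2}
$$

Here $\tau_{ij}=\overline{u_iu_j}-\overline u_i\overline u_j$ is the turbulent stress tensor, and

$$
[L,\partial_j](u)=L(\partial_ju)-\partial_jL(u)=-\int\frac{\partial H}{\partial x_j}(x,r)\,u(x+r)\,dr. \tag{3}
$$

Following the analysis of Ghosal and Moin [1], filters were constructed whose commutator-errors are formally of high order in $\Delta$ [2–4]. Geurts and Holm [5] objected that these filters lower $\partial_j\tau_{ij}$ to the same order, and concluded that the two cannot be reduced independently. Their argument compares Taylor expansions for fields that are smooth on the scale $\Delta$, and does not yield a lower bound. Later work evaluated the errors of particular filters from simulation data [6] and estimated their convergence rates for functions of low regularity [7]. Closest to the present study, Yalla *et al.* [8] (see also [9]) derived the spectrum of the commutator for a given isotropic filter of fixed shape. They observed that all terms in the Taylor series are equally large in an inertial range, and argued that high-order filters are therefore unlikely to make the commutator negligible. To our knowledge, neither a bound for all filters nor an optimal filter has been given. Both are obtained below.

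Let $u$ be a statistically homogeneous field and write $\|X\|_p=\langle|X|^p\rangle^{1/p}$. Every periodic Navier–Stokes solution provides such a field if $\langle\cdot\rangle$ is the average over its position relative to the filter. Let $E(dk)$ be the spectral measure of $u$, summed over components, and put $\|\phi\|_E^2=\int|\phi(k)|^2E(dk)$. At a fixed point $x$, the expressions (1) and (3) are values of ordinary convolutions of $u$. Hence, exactly,

$$
\|[L,\partial_j](u)\|_2=\|\partial_jG\|_E,\qquad
\sigma\equiv\|u-\overline u\|_2=\|1-G\|_E,\qquad
\|L(\nabla u)\|_2=\big\||k|G\big\|_E. \tag{4}
$$

We assume only that these quantities are finite and that $G$ is continuously differentiable in $x$ in the norm $\|\cdot\|_E$. The triangle inequality gives $|\sigma(x)-\sigma(x')|\le\|G(x,\cdot)-G(x',\cdot)\|_E$, from which the first result follows.

**(I)** *For every homogeneous field and every filter, almost everywhere in $x$,*

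$$
\|[L,\partial_j](u)\|_2\ \ge\ |\partial_j\sigma|. \tag{5}
$$

Thus the subgrid energy $\sigma^2/2$ cannot vary without a definite commutator-error. Equality holds if $1-G=a(x)(1-G_0(k))$ with $a>0$. Such a filter, however, generally lets a fixed fraction of the smallest scales pass. To find the best usable filter, the resolved gradients must be constrained as well.

Let $\Delta(x)$ be the nominal width, for example the grid-spacing. We follow a curve tangent to $n=\nabla\Delta/|\nabla\Delta|$ along which $\ell=\Delta(x)$ increases from $\ell_1$ to $\ell_2$. A dot denotes $d/d\ln\ell$, and braces denote the average over $\ln\ell$, on an interval of length $T=\ln(\ell_2/\ell_1)$. For $0<h<1$ we define $A$, $S$ and $B$ by

$$
\|[L,\partial_n](u)\|_2^2=A\,|\nabla\Delta|^2\Delta^{2h-2},\qquad
\sigma^2=S\,\Delta^{2h},\qquad
\|L(\nabla u)\|_2^2=B\,\Delta^{2h-2}. \tag{6}
$$

By (4), these equal $\ell^{-2h}$ times $\|\dot G\|_E^2$, $\|1-G\|_E^2$ and $\|\ell|k|G\|_E^2$, respectively.

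We first take an ideal inertial range, in which $E$ is the product of $|k|^{-1-2h}d|k|$ and a probability distribution over directions. The velocity then has homogeneous increments, which suffices for (4). The Kolmogorov spectrum $C_K\varepsilon^{2/3}k^{-5/3}$ corresponds to $h=1/3$, in units with $2C_K\varepsilon^{2/3}=1$. Finite inertial ranges are treated afterwards.

**(II)** *For every filter and all $\nu>0$, $\lambda>0$,*

$$
\{A\}+(\nu^2-h^2)\{S\}+\lambda^2\{B\}\ \ge\ \lambda^{2h}J_\nu-\frac{\big(h\sqrt{S(\ell_1)}+\lambda^h\sqrt{J_\nu}\big)^2}{hT}, \tag{7}
$$

*where*

$$
J_\nu=\frac{2^{1-2h}\pi}{\sin\pi h}\,c_\nu^2,\qquad
c_\nu=\frac{\Gamma\big(1+\frac{\nu-h}2\big)}{\Gamma\big(\frac{\nu+h}2\big)}. \tag{8}
$$

*For filters of fixed shape, $A$, $S$ and $B$ are constants and (7) holds without its last term. Equality then occurs precisely when $\mathcal G(k)=g_\nu(\lambda|k|)$ for $E$-almost all $k$, with $g_\nu$ defined in (9).*

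For general filters some end correction is unavoidable, since a uniform filter has $A=0$ and finite $\{S\}$, $\{B\}$ on any finite interval.

To prove (II) we first construct the optimal transfer function. Put $\mu=\nu^2-h^2$, $D=s\,d/ds$ and

$$
g_\nu(s)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}M(z)s^{-z}dz,\qquad
M(z)=\frac{\pi\,2^{z-1}c_\nu}{\sin(\pi z/2)}\,
\frac{\Gamma\big(\frac{z+h+\nu}2\big)}{\Gamma\big(1+\frac{\nu-h-z}2\big)}. \tag{9}
$$

Fix $\beta$ with $h<\beta<\min(1,h+\nu)$. By Stirling's formula, $M$ decays exponentially along vertical lines, uniformly in bounded strips. Its only pole in $-\beta\le\operatorname{Re}z<2$ is at $z=0$, with residue 1. Shifting the contour shows that the real function $g=g_\nu$ satisfies, for all $m\ge0$ and $0<b<2$,

$$
D^m(1-g)=O(s^\beta)\quad(s\to0),\qquad D^mg=O(s^{-b})\quad(s\to\infty). \tag{10}
$$

A dyadic decomposition in $s$ then shows that $g(|k|)$ is the transfer function of an integrable kernel with unit integral.

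The recurrence for $\Gamma$ gives $M(z+2)=(z^2+2hz-\mu)M(z)$. We write $g-1$ as the integral (9) along $\operatorname{Re}z=-\beta$ and apply $D^2-2hD-\mu$. This replaces $M(z)$ by $M(z+2)$, so that

$$
D^2g-2hDg+\mu(1-g)=s^2g. \tag{11}
$$

Multiply (11) by $(1-g)s^{-2h-1}$ and integrate by parts. The boundary terms vanish by (10). Adding $\int g^2s^{1-2h}ds$ to both sides and using Mellin inversion, we find

$$
\int_0^\infty\big[(Dg)^2+\mu(1-g)^2+s^2g^2\big]\frac{ds}{s^{1+2h}}
=\int_0^\infty g\,s^{1-2h}ds=M(2-2h)=J_\nu. \tag{12}
$$

Next we compare an arbitrary filter with this one, by completing the square as in the classical proof of Hardy's inequality [10]. Let $s=\lambda\ell|k|$ and $G=g(s)+\phi$, so that $\dot g=Dg$. We expand $|\dot G|^2+\mu|1-G|^2+s^2|G|^2$ in powers of $\phi$. By (11), the linear terms are

$$
2\operatorname{Re}\big[\dot g\dot\phi+(\ddot g-2h\dot g)\phi\big]
=\ell^{2h}\frac{d}{d\ln\ell}\big(2\ell^{-2h}\dot g\operatorname{Re}\phi\big).
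$$

The quadratic terms are

$$
|\dot\phi|^2+(\mu+s^2)|\phi|^2
=|\dot\phi-h\phi|^2+(\nu^2+s^2)|\phi|^2+\ell^{2h}\frac{d}{d\ln\ell}\big(h\ell^{-2h}|\phi|^2\big).
$$

We use $2\dot g\operatorname{Re}\phi+h|\phi|^2=(|h\phi+\dot g|^2-\dot g^2)/h$ and integrate over $k$. This gives an identity that is valid for *any* spectrum:

$$
A+\mu S+\lambda^2B=J+R+(\dot Q-\dot P)/h, \tag{13}
$$

where

$$
\begin{aligned}
J&=\ell^{-2h}\big(\|\dot g\|_E^2+\mu\|1-g\|_E^2+\|sg\|_E^2\big), & P&=\ell^{-2h}\|\dot g\|_E^2,\\
R&=\ell^{-2h}\big(\|\dot\phi-h\phi\|_E^2+\nu^2\|\phi\|_E^2+\|s\phi\|_E^2\big), & Q&=\ell^{-2h}\|h\phi+\dot g\|_E^2.
\end{aligned}
$$

Since $h\phi+\dot g=\dot g+h(1-g)-h(1-G)$, we have

$$
0\le\sqrt Q\le h\sqrt S+\sqrt W,\qquad W=\ell^{-2h}\|\dot g+h(1-g)\|_E^2.
$$

Averaging (13) therefore yields

$$
\{A+\mu S+\lambda^2B\}\ \ge\ \{J\}+\{R\}-\frac{\big(h\sqrt{S(\ell_1)}+\sqrt{W(\ell_1)}\big)^2+P(\ell_2)-P(\ell_1)}{hT}. \tag{14}
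$$

The quantities $J$, $P$ and $W$ do not involve the unknown filter. For the power-law spectrum they are constants, and $J=\lambda^{2h}J_\nu$ by (12). One more integration by parts gives

$$
W=\lambda^{2h}\int_0^\infty\big[(Dg)^2-h^2(1-g)^2\big]\frac{ds}{s^{1+2h}}\ \le\ \lambda^{2h}J_\nu .
$$

As $R\ge0$, this proves (7). For a filter of fixed shape $Q$ is constant as well, and (13) reduces to $A+\mu S+\lambda^2B=\lambda^{2h}J_\nu+R$. Since $R=0$ only if $\|\phi\|_E=0$, the proof of (II) is complete.

The term $\{R\}$ in (14) shows in addition that any nearly optimal filter is close to $g_\nu$ in mean square. The proofs of (I) and (II) also cover filters that couple the velocity components, such as those designed to keep $\overline u$ solenoidal. One reads $|\phi|^2E(dk)$ as $\operatorname{tr}(\phi\,\Phi(dk)\,\phi^*)$, where $\Phi$ is the spectral tensor.

A finite inertial range adds only a correction that is independent of the filter. Put $F(\kappa)=2h\kappa^{2h}E(\{|k|>\kappa\})$. Suppose that $F\le F_0$ everywhere and that $|F-1|\le\delta$ for $1/\Lambda\le\kappa\le1/\eta$, with $\eta\le\ell\le\Lambda$. Each of $J$, $P$ and $W$ has the form

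$$
\ell^{-2h}\int q(\lambda\ell|k|)\,E(dk)=\frac{\lambda^{2h}}{2h}\int_0^\infty Dq(s)\,F\Big(\frac{s}{\lambda\ell}\Big)\frac{ds}{s^{1+2h}},
$$

where $q(0)=0$ and, by (10), $Dq=O(\min(s^{2\beta},1))$. Hence in (14) each differs from its power-law value by

$$
O\big(\delta+(\ell/\Lambda)^{2(\beta-h)}+(\eta/\ell)^{2h}\big),
$$

with constants that depend only on $h$, $\nu$, $\beta$, $\lambda$ and $F_0$.

We now turn (II) into an explicit trade-off. What follows holds at each point for filters of fixed shape. For arbitrary filters it holds for the limiting averages as $T\to\infty$ with $S(\ell_1)$ bounded. The combinations

$$
\mathcal A=AB^{h/(1-h)},\qquad \mathcal S=SB^{h/(1-h)}
$$

are unchanged if $\Delta$ is multiplied by a constant. They measure the commutator-error and the subgrid energy at equal resolved gradients. Choosing the best value $\lambda^{2-2h}=hJ_\nu/B$ in (7) gives

$$
\mathcal A\ \ge\ \sup_{\nu>0}\big[\,j_\nu-(\nu^2-h^2)\,\mathcal S\,\big],\qquad
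j_\nu=(1-h)\,h^{h/(1-h)}J_\nu^{1/(1-h)}. \tag{15}
$$

The filter $g_\nu$ gives equality at its own value of $\nu$ and obeys the inequality at all other values. Differentiating with respect to $\nu$ therefore identifies its subgrid energy as

$$
\mathcal S_\nu=\frac{j_\nu}{2(1-h)\nu}\Big[\psi\Big(1+\frac{\nu-h}2\Big)-\psi\Big(\frac{\nu+h}2\Big)\Big],\qquad\psi=\Gamma'/\Gamma. \tag{16}
$$

This continuous function tends to infinity as $\nu\to0$. As $\nu\to\infty$, both $\mathcal S_\nu$ and $j_\nu/\nu^2$ tend to

$$
\mathcal S_\infty=(1-h)\,h^{h/(1-h)}\Big(\frac{\pi}{2\sin\pi h}\Big)^{1/(1-h)}.
$$

By (15), no filter has $\mathcal S<\mathcal S_\infty$. The value $\mathcal S_\infty$ belongs to the transfer function $1/(1+s^2)$ of Germano's differential filter [11]. Every larger value is taken by some $g_\nu$. Consequently, *for each $\mathcal S>\mathcal S_\infty$, the right hand side of (15) is exactly the least possible commutator-error.*

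The absolute minimum, $\mathcal A=j_h$, occurs at $\nu=h$. There $M(z)=2^{z-1}\Gamma(z/2)\Gamma(h+z/2)/\Gamma(h)$, which corresponds to

$$
g_h(s)=\frac{2^{1-h}}{\Gamma(h)}s^hK_h(s),\qquad
H(x,r)=\frac{\Gamma(h+d/2)}{\pi^{d/2}\,\Gamma(h)}\,\frac{\Delta^{2h}}{(|r|^2+\Delta^2)^{h+d/2}}, \tag{17}
$$

where $K_h$ is the modified Bessel function. This is the Poisson kernel of the extension problem for the fractional Laplacian, with $\Delta$ as the extension variable. The one-dimensional variational problem for $\nu=h$, and its constant $J_h=2^{1-2h}\Gamma(1-h)/\Gamma(h)$, are known from that setting [12, 13].

To illustrate the size of the bound, we take $h=1/3$:

$$
A\sqrt B\ \ge\ \Big(\frac{2\,\Gamma(2/3)}{3\,\Gamma(1/3)}\Big)^{3/2}\approx0.196. \tag{18}
$$

We may calibrate $\Delta$ so that the resolved gradients equal those of a spectral cut-off at $\pi/\Delta$, i.e., $B=\frac34\pi^{4/3}$. Then (18) becomes

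$$
\|[L,\partial_n](u)\|_2\ \ge\ 0.174\,|\nabla\Delta|\;\|L(\nabla u)\|_2 .
$$

For the $N$-th order filters $\exp(-s^N)$, with $N$ even, direct integration gives

$$
A\sqrt B=\frac N4\,\Gamma\Big(2-\frac2{3N}\Big)\Big[\frac34\,\Gamma\Big(1+\frac4{3N}\Big)\Big]^{1/2}. \tag{19}
$$

This is $0.371$ for the Gaussian filter and $0.770$ for $N=4$, and it grows linearly with $N$. Within this family, raising the order makes the commutator-error larger. Comparison with (18) shows that the optimal filter improves on the r.m.s. error of the Gaussian by 27%.

The order by itself has no influence on the infimum. Let $\chi$ be a smooth cut-off function that equals 1 near the origin, and replace $1-g_\nu$ by $(1-\chi(s/\epsilon))(1-g_\nu)$. All moments of positive degree of the new kernel vanish. By (10), its values of $A$, $S$ and $B$ tend to those of $g_\nu$ as $\epsilon\to0$.

It remains to compare the two convective closure terms in (2). We consider a layer in which $H$ and $\Delta$ depend on $x$ only through $y=x_1$. The kernel is scalar, continuously differentiable and supported in $|r|\le\Delta(y)$, with

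$$
\int|H|\,dr\le C_0,\qquad\int\big(|\nabla_rH|+|\partial_yH|\big)\,dr\le C_0/\Delta, \tag{20}
$$

for some $C_0\ge1$. Its order is arbitrary and its shape may change with $y$. We use large-eddy units, so that $\Lambda=1$, and write $\delta_ru=u(x+r)-u(x)$. The homogeneous flow is assumed to satisfy

$$
\begin{gathered}
\|\delta_ru\|_4\le C_0|r|^h\ \text{ for all } r,\qquad
\|\delta_{re_1}u_1\|_2\ge r^h/C_0\ \text{ for }\eta\le r\le1,\\
\|u_1\|_4\le C_0,\qquad \operatorname{Prob}(|u_1|\le\epsilon)\le C_0\epsilon\ \text{ for all }\epsilon>0.
\end{gathered} \tag{21}
$$

For $h=1/3$ the first line is Kolmogorov scaling. The last condition holds if $u_1$ has a bounded probability density. We assume no Gaussian statistics, no mean flow and no independence of large and small scales.

**(III)** *There are constants $\rho>1$ and $\theta,r_0,c>0$, depending only on $C_0$, $h$ and $d$, with the following property. Let $\Delta$ increase from $\Delta_1=\Delta_2/\rho$ to $\Delta_2$ over $y_1\le y\le y_2$, with $\eta\le\theta\Delta_2\le r_0$. Let $\gamma=(\Delta_2-\Delta_1)/(y_2-y_1)$ be the mean stretching rate. Then*

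$$
\int_{y_1}^{y_2}\|[L,\partial_j](u_iu_j)\|_2\,dy\ \ge\ c\,\gamma\Big(\frac\Lambda{\Delta_2}\Big)^{h}\int_{y_1}^{y_2}\|\partial_j\tau_{ij}\|_2\,dy. \tag{22}
$$

By (3), the $i=1$ component of the commutator is $[L,\partial_1](w)$ with $w=u_1^2$. We will apply (I) to this homogeneous field, and first show that it is as rough as $u$:

$$
\|\delta_rw\|_2\le2C_0^2|r|^h,\qquad\|\delta_{re_1}w\|_2\ge c_0r^h\quad(\eta\le r\le r_0). \tag{23}
$$

The upper bound follows from Hölder's inequality. For the lower bound put $X=\delta_{re_1}u_1$, so that $\delta_{re_1}w=X(2u_1+X)$, and take $\epsilon=1/(8C_0^9)$. Let $\Omega$ be the event that $|u_1|\le\epsilon$ or $|X|>\epsilon$. By (21) and Markov's inequality,

$$
\operatorname{Prob}(\Omega)\le C_0\epsilon+(C_0r^h/\epsilon)^4\le1/(4C_0^8)
$$

for all $r$ up to some $r_0\le1$. Since $\|X\|_4^2\le C_0^4\|X\|_2^2$, the Cauchy–Schwarz inequality shows that $\Omega$ contributes at most half of $\langle X^2\rangle$. Outside $\Omega$ we have $|2u_1+X|\ge\epsilon$. This gives (23) with $c_0=\epsilon/(\sqrt2\,C_0)$.

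Let $\sigma_w(y)=\|w-\overline w\|_2$. Since $\overline w-w=\int H\,\delta_rw\,dr$, (20) and (23) imply $\sigma_w(y_1)\le2C_0^3\Delta_1^h$. For a lower bound at $y_2$, let $\widetilde w$ be the uniform filtering of $w$ with the kernel $H(y_2,\cdot)$. By homogeneity, $\|w-\widetilde w\|_2=\sigma_w(y_2)$ everywhere. Moreover, $\partial_1\widetilde w=-\int\partial_{r_1}H\,\delta_rw\,dr$ has r.m.s. value at most $2C_0^3\Delta_2^{h-1}$. Therefore, for $\eta\le r\le r_0$,

$$
c_0r^h\le\|\delta_{re_1}w\|_2\le2\sigma_w(y_2)+2C_0^3\,r\,\Delta_2^{h-1}.
$$

Taking $r=\theta\Delta_2$ with $\theta^{1-h}=c_0/(4C_0^3)$ yields $\sigma_w(y_2)\ge c_0\theta^h\Delta_2^h/4$. We choose $\rho^h=16C_0^3/(c_0\theta^h)$, so that $\sigma_w(y_1)$ is at most half of this lower bound. Integrating (5) then gives

$$
\int_{y_1}^{y_2}\|[L,\partial_1](w)\|_2\,dy\ \ge\ \sigma_w(y_2)-\sigma_w(y_1)\ \ge\ c_0\theta^h\Delta_2^h/8. \tag{24}
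$$

For the stress we use the increment estimate of Constantin, E and Titi [14]. Because $L$ preserves constants, $\tau_{ij}=L(v_iv_j)-L(v_i)L(v_j)$ with $v=u-u(x_0)$, for any fixed $x_0$. At $x=x_0$ we have

$$
\partial_jL(f)=\int(\partial_{x_j}H-\partial_{r_j}H)\,f(x_0+r)\,dr,\qquad v(x_0+r)=\delta_ru.
$$

Each term of $\partial_j\tau_{ij}$ thus contains two velocity increments and one derivative of the kernel. By (20), (21) and the Minkowski and Hölder inequalities, $\|\partial_j\tau_{ij}\|_2\le C\Delta^{2h-1}$. Its integral over the layer is at most $C'(y_2-y_1)\Delta_2^{2h-1}\le C'\Delta_2^{2h}/\gamma$. Together with (24) this proves (III).

The single-mode analysis in [5] suggests that non-uniformity may be ignored when $|\Delta'|\ll|k\Delta|$, which at the filter scale means $|\Delta'|\ll1$. Result (III) shows that this is not sufficient under Kolmogorov scaling, where one needs $\gamma\ll(\Delta/\Lambda)^{1/3}$. At a fixed stretching rate, the ratio of the commutator-error to the stress divergence grows without bound as $\Lambda/\Delta$ increases within the inertial range. The mechanism is the sweeping of small eddies by large ones [15]: the commutator is proportional to the large-eddy velocity, whereas the stress depends only on velocity increments.

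In summary, the commutator-error of every linear filter is bounded below by the variation of the subgrid velocity. In an inertial range its exact minimum is given by (15) and is attained by the filters (9). Filter design can therefore gain only a modest constant factor, and on stretched grids the commutator terms need to be modeled. These results concern homogeneous flows and are a priori statements about the closure terms. The constants in (III), including the width ratio $\rho$, have not been optimized. Extending the bounds to wall-bounded flows, where the turbulence statistics vary along with the filter-width, remains open.
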